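# The self-assembly of Sierpinski triangles and stripes at temperature 1

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that the discrete Sierpinski triangle does not weakly self-assemble in Winfree's abstract Tile Assembly Model at temperature 1. The same holds for Pascal's triangle modulo any prime. This was previously known for *directed* systems, which have a single terminal assembly. Here the system may have any number of terminal assemblies, contain mismatches, and use the whole plane as workspace. In the same generality, we show that a pattern of stripes $A\times\mathbb Z$ weakly self-assembles at temperature 1 if and only if $A$ is eventually periodic.

Both results follow from a new lemma on planar growth. If the same tiles are grown simultaneously in several assemblies, starting from a common visible glue, then in one of the assemblies all the remaining growth is trapped.

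In 2009, Doty, Patitz and Summers asked whether their impossibility results hold without directedness. We answer this for the Sierpinski triangle, their main example, and for stripes. The question for arbitrary patterns remains open.

## 1 Introduction

In algorithmic self-assembly, small components attach to a growing structure according to local rules, and the rules are designed so that a chosen pattern appears. The standard model of this process is Winfree's abstract Tile Assembly Model [15, 14]. Its components are square tiles with a glue on each side, which attach to a seed one at a time and in no prescribed order.

A set $X\subseteq\mathbb Z^2$ *weakly self-assembles* if some tile types can be colored black so that every terminal assembly has its black tiles exactly on $X$. The classical example is the Sierpinski triangle. Winfree painted it with seven tile types [15], and it has been grown from DNA [13]. Kautz and Lathrop extended the construction to Pascal's triangle modulo a prime and to related fractals [5].

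These constructions work at temperature 2, where a tile can be required to match two neighbors before it attaches. At temperature 1, also called *non-cooperative* assembly, one match is always enough. In three dimensions this model still simulates Turing machines, because one branch can block another [1]. In the plane it is expected to paint only periodic patterns.

Patitz and Summers [12] showed that no nontrivial discrete self-similar fractal weakly self-assembles in a *locally deterministic* system at temperature 1. Doty, Patitz and Summers [2] showed that systems that are *directed* and *pumpable* paint only semilinear sets. They singled out the Sierpinski triangle as a pattern that separates the two temperatures under these hypotheses, and asked whether the hypotheses can be removed [2, Section 6]. The directed case is now well understood, through the pumping lemma of Meunier, Regnault and Woods [10] and the results of [3, 9, 4].

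Much less is known without directedness. The model is not intrinsically universal, and it cannot simulate Turing machines within a bounded rectangle [7, 11]. The pumping lemma says that every long path can be either pumped or blocked. But blocking a path is no contradiction in an undirected system, since another path may paint the same points. Nondeterminism also adds real power: $n$ tile types can reliably build a finite assembly of width $\Omega(n\log n)$ [8], against $O(n)$ for directed systems [4].

### 1.1 Main results

All systems below are two-dimensional and have a finite seed. We make no other assumption on them. Definitions are in Section 2.

For an integer $c\ge2$, let $S_c$ be the set of points $(x,y)\in\mathbb N^2$ such that adding $x$ and $y$ in base $c$ produces no carry. By Kummer's theorem, when $c$ is prime these are the points where $c$ does not divide $\binom{x+y}{x}$. The set $S_2$ is the discrete Sierpinski triangle.

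**Theorem 5.4.** *For every $c\ge 2$, the set $S_c$ does not weakly self-assemble at temperature 1.*

Our second result says that no non-regular set of integers can be output as a pattern of stripes.

**Theorem 4.3.** *Let $A\subseteq\mathbb Z$. The set $A\times\mathbb Z$ weakly self-assembles at temperature 1 if and only if $A$ is eventually periodic in both directions.*

Sparse sets such as the primes cannot be output even as half-stripes $A\times\mathbb N$, which leave a half-plane free for computation (Theorem 4.4).

These results come from a transfer theorem (Theorem 4.1). Suppose that every terminal assembly reaches some infinite connected set, and draw $8|T|+1$ parallel lines between the seed and that set, where $T$ is the tile set. Then some path of tiles from one of the lines to the set can also be grown, translated, from another of the lines.

The closest earlier tool is the window movie lemma [7]. It moves part of an assembly between two cuts that are crossed by the same *sequence* of glues. An infinite line has infinitely many such sequences, so we match only one glue at a time. This glue is *visible*: a ray starting from it meets nothing grown so far. Visible glues, and their use with the Jordan curve theorem, come from Meunier [6], and were developed in [11, 10]. Those papers edit a given path. We instead grow several assemblies together, and let planarity determine which of them makes progress.

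## 2 Definitions and preliminaries

A *tile type* is a unit square with a glue on each side. A glue has a label and a nonnegative integer strength. Given a finite set $T$ of tile types, an *assembly* is a partial function $\alpha:\mathbb Z^2\dashrightarrow T$. Two adjacent tiles *interact* if their abutting glues are equal and have positive strength. The *binding graph* of $\alpha$ has vertex set $\operatorname{dom}\alpha$ and an edge for each interacting pair.

A *temperature 1 system* is a triple $\mathcal T=(T,\sigma,1)$, where the *seed* $\sigma$ is a finite assembly with a connected binding graph. A tile may attach at any empty position where it interacts with a tile already present. An assembly is *producible* if it results from $\sigma$ by a finite or infinite sequence of attachments. Equivalently, it extends $\sigma$ and has a connected binding graph. A producible assembly is *terminal* if no tile can attach to it. Every producible assembly extends to a terminal one.

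A set $X$ *weakly self-assembles* in $\mathcal T$ if there is a set $B\subseteq T$ of *black* tile types such that $\alpha^{-1}(B)=X$ for every terminal $\alpha$. In that case, a tile of any producible assembly is black if and only if its position is in $X$.

A *lattice path* is a sequence of points of $\mathbb Z^2$ in which consecutive points are at distance 1. Connectedness in $\mathbb Z^2$ refers to these paths. We draw lattice edges as closed unit segments of $\mathbb R^2$.

**Buds.** A *bud* of $\alpha$ is an oriented edge $pq$, with $p\in\operatorname{dom}\alpha$ and $q\notin\operatorname{dom}\alpha$, such that some tile type placed at $q$ would interact with $\alpha(p)$. A producible assembly is terminal if and only if it has no bud. The *kind* of a bud consists of its direction and the glue of $\alpha(p)$ on that side. It is determined by the direction and any tile type that can attach, so there are at most $4|T|$ kinds.

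**Drawings.** A *drawing* of $\alpha$ is a connected spanning subgraph $G$ of its binding graph, viewed as a subset of the plane. When we attach a tile through a bud, we add only that edge to the drawing, even if the new tile also interacts with other neighbors.

To *saturate without crossing* a set $F\subseteq\mathbb R^2$ means to take a maximal extension obtained by attachments through edges disjoint from $F$. Such an extension exists by Zorn's lemma, and may be infinite. All of its buds meet $F$.

**Heights.** The *height function* $h$ is either $h(x,y)=x$ or $h(x,y)=x+y$. For an integer $L$, let
$$\Lambda_L=\{p\in\mathbb R^2: h(p)=L+\tfrac12\}.$$
An edge meets $\Lambda_L$ exactly when its ends have heights $L$ and $L+1$. It then *crosses* the line at its midpoint. Distinct edges have distinct midpoints, and a bounded interval of $\Lambda_L$ contains finitely many midpoints.

We use one standard consequence of the Jordan curve theorem: two curves in a closed disc must meet if their four endpoints alternate around its boundary.

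## 3 Growing several assemblies at once

Consider several assemblies that share a bud. From this bud, we grow as many tiles as will fit in all of them. In any one of the assemblies, some branches are left unfinished, because they were stopped by an obstacle that belongs to another. We show that in one of the assemblies, every unfinished branch is trapped.

**Lemma 3.1.** *Let $e=oo'$ be an oriented edge that crosses a line $\Lambda=\Lambda_L$ at a point $u$. Let $\rho$ be one of the two open half-lines of $\Lambda\setminus\{u\}$. For $1\le j\le m$, let $\alpha_j$ be an assembly with a drawing $G_j$, and let $\rho_j$ be an open half-line of $\Lambda$. Suppose that:*

- *$e$ is a bud of every $\alpha_j$, and has the same kind in all of them;*
- *each $G_j$ is disjoint from $\rho$;*
- *each $\rho_j$ is disjoint from $\rho\cup\{u\}$, and its endpoint lies in $G_j\cup\{u\}$.*

*Then there are a tree of tiles $\beta$, rooted at $o'$, and an index $i$ with the following properties.*

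1. *For every $j$, the tree $\beta$ can grow from $\alpha_j$ through $e$ without crossing $\rho\cup\rho_j$.*
2. *There is no escape for $i$.*

*Here an* escape for $i$ *is an infinite simple lattice path that starts in $\operatorname{dom}\beta$, has a bud of $\alpha_i\cup\beta$ as its first edge, has no further vertex in $\operatorname{dom}(\alpha_i\cup\beta)$, and does not cross $\rho\cup\rho_i$.*

*Proof.* Place at $o'$ a tile that binds through $e$. Extend it to a maximal tree of tiles $\beta$ subject to two restrictions: no tile lies in any $\operatorname{dom}\alpha_j$, and no edge of the tree crosses $\rho$ or any $\rho_j$. This gives property 1.

Suppose that every $i$ has an escape $\gamma_i$, and let $s_i=p_iq_i$ be its first edge. A tile could attach to $\beta$ through $s_i$, the point $q_i$ is not in $\operatorname{dom}\beta$, and $s_i$ does not cross $\rho$. Since $\beta$ is maximal, there is an index $\pi(i)$ such that
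$$q_i\in\operatorname{dom}\alpha_{\pi(i)}\qquad\text{or}\qquad s_i\text{ crosses }\rho_{\pi(i)}.\tag{1}$$
The first edge of an escape for $\pi(i)$ satisfies neither condition. Hence $s_i\ne s_{\pi(i)}$.

Let $Y$ be the finite tree formed by $e$ and the paths of $\beta$ from $o'$ to $p_1,\dots,p_m$. Let $\Delta$ be its closed $\frac1{10}$-neighborhood in the maximum norm. This is a closed topological disc.

Each $q_i$ lies outside $\operatorname{dom}\beta\cup\{o\}$. So $s_i$ leaves $\Delta$ at a point $x_i\in\partial\Delta$ and does not return. The half-line $\rho$ leaves $\Delta$ at a point $r$ next to $u$, and does not return, because no edge of $Y$ crosses it. Let $r'$ be the point where $\Lambda$ leaves $\Delta$ on the other side of $u$.

The points $r$ and $r'$ divide $\partial\Delta$ into two arcs. One goes around $o$, and the other contains all the $x_i$. Follow the second arc from $r$ to $r'$, and choose $i$ so that $x_i$ is the first of these points that we meet. Put $j=\pi(i)$. As $s_i\ne s_j$, the point $x_j$ comes strictly after $x_i$.

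We define two curves in the sphere $\mathbb R^2\cup\{\infty\}$, both outside the interior of $\Delta$.

- The curve $C_1$ starts at $x_i$ and follows $s_i$. If $q_i\in\operatorname{dom}\alpha_j$, it continues from $q_i$ along a path of $G_j$ towards $o$. Otherwise, by (1), it meets $\rho_j$ at the midpoint of $s_i$. It then follows $\rho_j$ towards its endpoint and, if this endpoint is not $u$, continues along $G_j$ towards $o$. We stop $C_1$ when it first returns to $\Delta$, at a point $z$.
- The curve $C_2$ starts at $x_j$, follows $\gamma_j$ to $\infty$, and comes back along $\rho$ to $r$.

The graph $G_j$ meets $\Delta$ only next to $o$, and $\rho_j$ meets $\Delta$ only if its endpoint is $u$. So $z$ is either $r'$ or an interior point of the arc around $o$. Thus $r,x_i,x_j,z$ occur in this cyclic order on $\partial\Delta$, and the two curves must meet.

However, they are disjoint. The half-line $\rho$ misses $s_i$, $\rho_j$ and $G_j$. The escape $\gamma_j$ misses $\rho_j$ and $G_j$. It does not use the edge $s_i$, since its only edge with an end in $\operatorname{dom}\beta$ is $s_j$. Finally, $q_i$ belongs to $C_1$ only when $q_i\in\operatorname{dom}\alpha_j$, and in that case $\gamma_j$ avoids $q_i$. This contradiction proves property 2. ∎

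## 4 Transferring paths between parallel lines

### 4.1 The transfer theorem

**Theorem 4.1.** *Let $\mathcal T=(T,\sigma,1)$ be a system, let $m\ge1$, and let $\mathcal L$ be a finite set of more than $8|T|(m-1)$ integers. Let $Z\subseteq\mathbb Z^2$ be infinite and connected, with*
$$h(p)\le L<h(z)\qquad\text{for all }p\in\operatorname{dom}\sigma,\ L\in\mathcal L,\ z\in Z.$$
*Suppose that every terminal assembly has a tile in $Z$.*

*Then there are distinct $L_1,\dots,L_m\in\mathcal L$, vectors $v_1=0,v_2,\dots,v_m$ with $h(v_k)=L_k-L_1$, and a path of tiles $P$, such that:*

- *$P$ starts at height $L_1$ or $L_1+1$ and ends in $Z$;*
- *each translate $P+v_k$ is contained in a producible assembly.*

*Proof.* We grow one assembly for each $L\in\mathcal L$, trying to keep it away from $Z$. A *state at $L$* consists of a producible assembly $\alpha$, a drawing $G$ of it, and a compact, possibly empty interval $J\subseteq\Lambda_L$, such that:

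- **(S1)** $G\cap\Lambda_L\subseteq J$, and the endpoints of $J$ lie in $G$;
- **(S2)** every bud of $\alpha$ crosses $\Lambda_L\setminus J$;
- **(S3)** $\alpha$ has no tile in $Z$.

For the initial state at $L$, we saturate $\sigma$ without crossing $\Lambda_L$ and take $J=\emptyset$.

*Selecting a bud.* By (S3), the assembly of a state is not terminal, so it has a bud. We select a bud $e$, with midpoint $u$, and an open half-line $\rho\subseteq\Lambda_L$ with endpoint $u$, as follows.

- If $J$ is empty, take any bud and either half-line.
- Otherwise, choose a component of $\Lambda_L\setminus J$ that is crossed by a bud. If both are, choose the side that was not used in the previous update at $L$. Let $e$ be the bud on that side closest to $J$, and let $\rho$ point away from $J$.

Let $J^+$ be the smallest interval containing $J$ and $u$. Then $\Lambda_L\setminus J^+$ consists of $\rho$ and a second open half-line $\rho'$. By (S1), $G$ misses $\rho$, and the endpoint of $\rho'$ lies in $G\cup\{u\}$. By the choice of $e$,
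$$\text{every bud of $\alpha$ other than $e$ crosses }\Lambda_L\setminus J^+.\tag{2}$$
The *type* of the state is the kind of $e$ together with the direction of $\rho$. There are at most $8|T|$ types.

*One round.* Among the current states, there are $m$ of the same type. Number them $1,\dots,m$, and let $L_1,\dots,L_m$ be the corresponding elements of $\mathcal L$. Translate these states so that their selected buds coincide. Their lines and their half-lines $\rho$ then coincide too. Lemma 3.1 applies, with their half-lines $\rho'$ as $\rho_1,\dots,\rho_m$, and gives a tree $\beta$ and an index $i$.

Translate back, and let $\beta_k$ be the copy of $\beta$ attached to $\alpha_k$. Each $\alpha_k\cup\beta_k$ is producible.

Suppose that some $\beta_k$ has a tile in $Z$. Renumber so that $k=1$. Let $P$ be a path in $\beta_1$ from its root to $Z$, and let $v_k$ be the translation from the first selected bud to the $k$-th. These satisfy the theorem.

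Otherwise, we update state $i$ and leave all other states unchanged. We add $\beta_i$ to $\alpha_i$, saturate without crossing $\Lambda_{L_i}\setminus J_i^+$, and replace $J_i$ by $J_i^+$. Conditions (S1) and (S2) hold by construction.

Suppose that (S3) fails. Then a path of tiles added during the saturation leads from $\alpha_i\cup\beta_i$ to $Z$. Its first edge is a bud of $\alpha_i\cup\beta_i$, and none of its edges crosses $\Lambda_{L_i}\setminus J_i^+$. By (2), it starts in $\operatorname{dom}\beta_i$. Continue it by an infinite simple path inside $Z$. This continuation avoids $\operatorname{dom}(\alpha_i\cup\beta_i)$ and does not cross $\Lambda_{L_i}$. After erasing loops we have an escape for $i$, contrary to Lemma 3.1. So the update gives a state.

*Termination.* Suppose that the rounds go on forever. Then the state at some $L$ is updated infinitely often. The union of its assemblies is producible and has no tile in $Z$, so it has a bud $f$.

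The edge $f$ is a bud of all sufficiently late states at $L$. By (S2) it crosses $\Lambda_L\setminus J$, always on the same side of $J$. This side is therefore chosen in at least every second update. Each time, $J$ gains a new edge midpoint between itself and $f$. There are only finitely many such midpoints, a contradiction. ∎

We mostly use the case $m=2$. Call a lattice path $Q$ *$v$-neutral* for a set $X$ if, for every point $q$ of $Q$, we have $q\in X\iff q+v\in X$.

**Corollary 4.2.** *Let $X$ weakly self-assemble in $(T,\sigma,1)$, and put $M=\max h(\operatorname{dom}\sigma)+8|T|+1$. Let $Z\subseteq\{h\ge M\}$ be an infinite connected set that meets $X$. Then for some vector $v$ with $0<|h(v)|\le 8|T|$, a $v$-neutral path joins a point of height at most $M$ to $Z$.*

*Proof.* Every terminal assembly covers $X$, so it has a tile in $Z$. Apply Theorem 4.1 with $m=2$ and $\mathcal L=\{M-8|T|-1,\dots,M-1\}$. The paths $P$ and $P+v_2$ have the same tile types, and each lies in a producible assembly. So the positions of $P$ form a $v_2$-neutral path. ∎

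### 4.2 Painting stripes

**Theorem 4.3.** *Let $A\subseteq\mathbb Z$. The set $A\times\mathbb Z$ weakly self-assembles at temperature 1 if and only if $A$ is eventually periodic in both directions.*

*Proof.* Suppose that $A\times\mathbb Z$ weakly self-assembles. By symmetry, it suffices to treat the positive direction, and we may assume that $A$ is unbounded above. Take $h(x,y)=x$.

For each $a\in A$ with $a\ge M$, apply Corollary 4.2 to $Z=\{a\}\times\mathbb N$. The neutral path visits every column from $M$ to $a$. So there is an integer $d$ with $0<|d|\le8|T|$ such that
$$x\in A\iff x+d\in A\qquad(M\le x\le a).$$
One value of $d$ occurs for infinitely many $a$. Hence $A$ is eventually periodic, with period $|d|$.

Conversely, grow an eventually periodic row of tiles on each side of the seed, colored according to $A$. From each tile of the row, grow a column of the same color to the north and to the south. ∎

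**Theorem 4.4.** *Let $X$ weakly self-assemble in $(T,\sigma,1)$. Suppose that $X\cap\{x\ge M\}$ contains an infinite connected set for every $M$. Then the projection $A$ of $X$ on the $x$-axis has upper Banach density at least $1/(8|T|)$.*

*In particular, $A\times\mathbb N$ does not weakly self-assemble at temperature 1 when $A$ is the set of primes, of squares, or of powers of two.*

*Proof.* Take $h(x,y)=x$. Let $\mathcal L$ consist of $N$ consecutive integers to the right of the seed, and put $m=\lceil N/(8|T|)\rceil$. Let $Z\subseteq X$ be an infinite connected set to the right of $\mathcal L$.

The path given by Theorem 4.1 ends in a black tile, at some point $z$. Hence $z+v_1,\dots,z+v_m$ all belong to $X$. Their abscissas are $m$ distinct elements of $A$ within $N$ consecutive integers. Since $N$ is arbitrary, the bound follows. The three sets named in the statement are infinite and have upper Banach density zero. ∎

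## 5 Painting the Sierpinski triangle requires cooperation

Fix $c\ge2$. Call the points of $S_c$ *black* and all other points of $\mathbb Z^2$ *white*, and let $S$ be the indicator function of $S_c$. In this section $h(x,y)=x+y$, and "neutral" refers to $S_c$. By Corollary 4.2, it suffices to show that neutral paths cannot travel far into the quadrant.

We use four facts, all immediate from the definition.

- **(P1)** $S(x,y)=S(y,x)$, and the two nonnegative axes are black.
- **(P2)** If $N$ is a power of $c$ and $0\le x,y<N$, then $S(NX+x,NY+y)=S(X,Y)\,S(x,y)$ for all integers $X,Y$.
- **(P3)** If $N$ is a power of $c$, the *hole* $H_N=\{(x,y):x<N,\ y<N,\ x+y\ge N\}$ is white.
- **(P4)** The three segments that surround $H_N$ are black. They are $\{N\}\times[0,N)$, $[0,N)\times\{N\}$, and $\{(x,y)\in\mathbb N^2:x+y=N-1\}$.

Throughout, we write $v=(a,b)$ and $w=2c(|a|+|b|)$.

### 5.1 Obstacles to neutral paths

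The first obstacle is that a neutral path and its translate must leave a white region at the same step.

**Lemma 5.1.** *Let $q,q'$ be consecutive points, in either order, of a $v$-neutral path. Let $W$ be $\mathbb Z^2\setminus\mathbb N^2$ or a hole $H_N$. Suppose that $q$ and $q+v$ both lie in $W$, and that $q'$ or $q'+v$ does not. Then:*

- *if the step from $q$ to $q'$ goes east, then $a=0$;*
- *if it goes north, then $b=0$;*
- *otherwise, $W$ is a hole and $a+b=0$.*

*Proof.* The point that leaves $W$ is black. By neutrality the other point is black too, so both leave $W$, by the same step. All exits from $W$ in a given direction lie on one line. This line is vertical for east steps and horizontal for north steps. West and south exits exist only for $H_N$, and lie on $x+y=N-1$. ∎

The second obstacle concerns the places where two copies of the triangle touch.

**Lemma 5.2.** *Let $b\neq0$, and let $N>w$ be a power of $c$. Let $Q$ be a $v$-neutral path from the column $N-w$ to the column $N+w$.*

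1. *Some point $(x,y)$ of $Q$ has $\max(y,y+b)\notin[0,N)$.*
2. *If $a=0$, then $Q$ has a point $(x,y)$ with $N\le x<N+w$ such that $(N,y)$ and $(N,y+b)$ are both white.*

*Proof.* Replace $Q$ by the higher of $Q$ and $Q+v$, and replace $v$ by $-v$ if necessary. We may then assume that $b>0$ and that $S(q)=S(q-v)$ along $Q$. The first claim now says that $Q$ leaves the rows $[0,N)$.

*Reduction to blocks.* Let $t$ be the largest power of $c$ that divides both $a$ and $b$. Put $v'=(a',b')=v/t$ and $N'=N/t$. Then $N'$ is a power of $c$ larger than both $c$ and $|a'|$. The path starts at a column at most $N-ct$ and ends at a column at least $N+ct$.

Divide the plane into $t\times t$ blocks, indexed by $\mathbb Z^2$. Call a block $B$ *good* if $S(B)=S(B-v')$. By (P1) and (P2), any block whose left column or bottom row is visited by $Q$ is good.

It follows that $Q$ can enter or leave a bad block only through its east or north neighbor, and that this neighbor is good. So, after omitting repetitions, the good blocks visited by $Q$ form a walk $R$ with steps
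$$\pm(1,0),\qquad\pm(0,1),\qquad\pm(1,-1).$$
This walk goes from a column less than $N'$ to a column at least $N'+c$, and satisfies $S(B)=S(B-v')$ at each of its points.

*Case 1: $c$ does not divide $a'$.* Only the first claim is at issue. Suppose that it fails, so that $R$ stays in the rows $[0,N')$. At some step $R$ goes from $(N'-1,y')$ to $(N',y)$, where $y'\in\{y,y+1\}$. Put $s=N'-a'$.

The point $(N',y)$ is black by (P4), so $(s,y-b')$ is black. In particular $y\ge b'>0$. Hence $(N'-1,y')$ lies in $H_{N'}$ and is white.

The last digit of $s$ is not zero, so the last digit of $y-b'$ is at most $c-2$. Passing from $(s,y-b')$ to $(s-1,y'-b')$ lowers the first of these digits by one, raises the second by at most one, and changes no other digit. So $(s-1,y'-b')$ is black. This contradicts the fact that $(N'-1,y')$ is good.

*Case 2: $c$ divides $a'$.* Then $c$ does not divide $b'$. Stop $R$ at its first visit to the column $N'+c-1$, and let $B_0$ be its last point in the column $N'$ before that time. We show that $B_0$ is white.

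Suppose that $B_0$ is black, and follow $R$ from $B_0$. Write the current point as $B=(N'+j,y)$, so that $j\ge1$ after the first step. Let $r$ and $r'$ be the residues of $y$ and $y-b'$ modulo $c$. They are distinct. The points $B$ and $B-v'$ have last digits $(j,r)$ and $(j,r')$.

Consider a black point with last digits $(j,r)$, so that $j+r\le c-1$. By (P2), a step that ends in one of the columns $1,\dots,c-1$ of its group of $c$ columns turns it white in exactly two situations:

- the step is $(1,0)$ or $(0,1)$, and $j+r=c-1$;
- the step is $(0,-1)$ or $(1,-1)$, and $r=0$.

The points $B$ and $B-v'$ would have to turn white at the same step, and either situation would give $r=r'$. So both stay black. But when $j=c-1$, this forces $r=r'=0$, a contradiction.

Thus $B_0$ and $B_0-v'$ are white. Let $(x,y)$ be a point of $Q$ in the block $B_0$. By (P2), $(N,y)$ is white, so $y\notin[0,N)$ by (P4). If $a=0$, then $(N,y-b)$ is white as well, and $N\le x<N+t$. This proves both claims. ∎

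### 5.2 Neutral paths do not reach the interior

**Lemma 5.3.** *Let $a+b\ne0$, and let $M$ be an integer. For all sufficiently large $D$, no $v$-neutral path joins $\{x+y\le M\}$ to $\{x\ge D,\ y\ge D\}$.*

*Proof.* Let $N$ be a power of $c$ with $N\ge 10c^3(|M|+w)$, and let $D\ge2N$. Suppose that $Q$ is such a path.

*Case 1: $a=0$.* Then $b\ne0$. Let $Q'$ be the longest final part of $Q$ on which $\max(y,y+b)\ge0$.

If $Q'=Q$, it starts at height at most $M$ and at a column at most $M+|b|$. Otherwise, $Q'$ is entered by a north step from a point $q$ such that $q$ and $q+v$ are both below the $x$-axis. Since $b\ne0$, Lemma 5.1 shows that this step does not enter $\mathbb N^2$. So $Q'$ starts at a negative column.

Stop $Q'$ when it first reaches the column $N+w$. By Lemma 5.2(2), it has a point $q=(x,y)$ with $x\ge N$ such that $(N,y)$ and $(N,y+b)$ are white. The nonnegative rows in which the column $N$ is white form the intervals
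$$[(c-1)N,\,cN)+kcN\qquad(k\ge0).$$
Since $|b|<N$ and $\max(y,y+b)\ge 0$, the rows $y$ and $y+b$ lie in the same interval. So $q$ and $q+v$ both lie in $H=H_{cN}+(0,kcN)$ for some $k\ge 0$.

By (P2), the half-strip $[0,cN)\times\mathbb N$ is vertically periodic with period $cN$. Hence $H$ is white, and its north, west and south exits are black, as for $H_{cN}$.

The first point of $Q'$ is not in $H$. Follow $Q'$ backwards from $q$ until it or its translate leaves $H$. This exit is not to the east, because $N+w<cN$. The argument of Lemma 5.1 then gives $b=0$ or $a+b=0$, a contradiction.

*Case 2: $b=0$.* This follows from Case 1 by exchanging the coordinates.

*Case 3: $a\ne0$ and $b\neq0$.* The path ends in $\mathbb N^2$ and starts outside $H_N$. By Lemma 5.1, every point $q$ of $Q$ satisfies:
$$q\text{ and }q+v\text{ are not both outside }\mathbb N^2,\text{ and are not both in }H_N.\tag{3}$$
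In particular, both coordinates of the first point of $Q$ are at most $M+w$.

Stop $Q$ when it first reaches height $\lfloor 3N/2\rfloor$. At each of its points with $|x-N|\le w$, we have $0\le\max(y,y+b)<N$, by (3) and the bound on the height. By Lemma 5.2(1), the path never reaches the column $N+w$. By symmetry, it never reaches the row $N+w$.

Let $R$ be the part of the path from its last point of height $N+N/c^3$ onwards. For a point $q$ of $R$, both $q$ and $q+v$ have height at least $N+N/c^3-w$, and their coordinates are less than $N+2w$. So both lie in $\mathbb N^2$. By (3), one of them is outside $H_N$, and therefore has a coordinate at least $N$.

Thus every point of $R$ lies in the band $|x-N|\le w$ or in the band $|y-N|\le w$. At heights at most $3N/2$, these bands are at distance more than 1 from each other. So $R$ stays in one of them, and by symmetry we take it to be $|x-N|\le w$.

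Along $R$, the ordinate stays in $[N/c^3-w,\ N/2+w]$. It starts at $N/c^3+w$ or less, and ends at $N/2-w-1$ or more. The coordinate that is at least $N$ must be an abscissa, so
$$0\le\max(x,x+a)-N\le 2w\qquad\text{along }R.\tag{4}$$

Both $R$ and $R+v$ lie in the rectangle $|x-N|\le2w$, $2w\le y<N$. In this rectangle, $S(x,y)=S(x-N,y)$. For $x\ge N$ this follows from (P2), and for $x<N$ both points are white. Hence $R-(N,0)$ is also $v$-neutral.

Put $N'=N/c^2$. The path $R-(N,0)$ contains a path from the row $N'-w$ to the row $N'+w$. By (4), it satisfies $0\le\max(x,x+a)<N'$ throughout. Since $a\ne 0$, this contradicts Lemma 5.2(1) with the coordinates exchanged. ∎

We can now prove the main result.

**Theorem 5.4.** *For every $c\ge 2$, the set $S_c$ does not weakly self-assemble at temperature 1.*

*Proof.* Suppose that $S_c$ weakly self-assembles in $(T,\sigma,1)$. Put $n=8|T|$, and let $M$ be as in Corollary 4.2. Let $N_0$ be a power of $c$ larger than $|M|+n$. The triangle $K=\{(x,y)\in\mathbb N^2:x+y<N_0\}$ has a black boundary, by (P1) and (P4).

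For $D\ge N_0$, let $Z_D=\{(x,D):x\ge D\}$. This half-line meets $S_c$ at every sufficiently large power of $c$. Corollary 4.2 gives a vector $v=(a,b)$ with $0<|a+b|\le n$, and a $v$-neutral path $Q$ from a point $q_0$ of height at most $M$ to $Z_D$.

We claim that $|a|,|b|\le N_0+n$, whatever the value of $D$.

If $q_0$ and $q_0+v$ are both outside $\mathbb N^2$, then Lemma 5.1 gives $a=0$ or $b=0$, and the claim follows from $|a+b|\le n$.

Otherwise, one of these two points lies in $K$. The path $Q$ starts in $K$ or outside $\mathbb N^2$, and it ends in $\mathbb N^2\setminus K$, so it has a black point. Let $q$ be the first one. By neutrality, $q+v$ is the first black point of $Q+v$. A path that starts in $K$ meets a black point before it leaves $K$, so one of $q$ and $q+v$ lies in $K$. The other lies in $\mathbb N^2$ and has height at most $N_0+n$. This proves the claim.

So only finitely many vectors $v$ can occur, and one of them occurs for arbitrarily large $D$. This contradicts Lemma 5.3. ∎

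## 6 Future work

Theorem 4.1 needs a target that extends to infinity. This hypothesis ensures that the regions enclosed in Lemma 3.1 do not contain the target. An isolated black point can be surrounded first and painted afterwards, and our argument says nothing about the tiles that paint it. For this reason, we do not answer the question of Doty, Patitz and Summers in full.

**Open Problem 1.** Is every set that weakly self-assembles at temperature 1 semilinear? In particular, if $A\times\{0\}$ weakly self-assembles, must $A$ be eventually periodic?

Section 5 relies on the narrow junctions of the triangle. The Sierpinski carpet has none. It contains parallel black lines at distance 2, along which a path and its translate can travel together, so the carpet seems to need a further idea.

**Open Problem 2.** Does the Sierpinski carpet weakly self-assemble in some undirected system at temperature 1?
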